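\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\SL}{\mathrm{SL}}
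\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The variant cohomology of Hodge bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected semisimple group with centre $Z$ and let $X$ be a curve. We determine the types of $\C^*$-fixed components, in the moduli spaces of parabolic $G$-Higgs bundles on $X$, on whose cohomology $H^1(X,Z)$ can act non-trivially. For $\SL(n,\C)$, a character of order $m$ occurs in type $(n_1,\dots,n_l)$, for some generic weights, if and only if $\sum n_it^{i-1}$ is the product of $1+t+\dots+t^{m-1}$ and a polynomial with non-negative coefficients.
\end{abstract}

\maketitle

\section{Introduction}

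Let $X$ be a smooth projective complex curve of genus $g\geq2$. The group $\Gamma$ of $n$-torsion line bundles acts on the moduli space of stable bundles of rank $n$ with fixed determinant of degree prime to $n$. By a theorem of Harder and Narasimhan \cite{HN}, the induced action on rational cohomology is trivial. Hitchin \cite{Hit} found that this fails for Higgs bundles. The part of the cohomology on which $\Gamma$ acts non-trivially, called \emph{variant}, is the subject of the topological mirror symmetry conjecture of Hausel and Thaddeus \cite{HT}. The conjecture matches it, character by character, with the twisted sectors of the $\PGL(n,\C)$ moduli space.

The cohomology of the Higgs moduli space is the direct sum of the cohomologies of its $\C^*$-fixed components. These parametrize Hodge bundles $V_1\oplus\dots\oplus V_l$, or equivalently complex variations of Hodge structure, and their \emph{type} is the sequence of ranks $n_i=\rk V_i$. Which types carry the variant cohomology? Hausel and Thaddeus computed the contribution of type $(1,\dots,1)$ for $n$ prime, and Gothen and Oliveira \cite{GO} did so for parabolic Higgs bundles. The other types were understood only for $n\leq3$, through the explicit descriptions in \cite{Got,GGM}. For this reason both papers stop at rank three.

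The mirror identity has since been proved by other means: by Groechenig--Wyss--Ziegler \cite{GWZ} and Maulik--Shen \cite{MS}, and in the parabolic case by Su--Wang--Wen \cite{SWW} and Shen \cite{Shen}. Further information on the variant cohomology is in \cite{HP,Lar}. These works use the Hitchin fibration and see only the sum over all fixed components. For prime $n$ one can subtract the known contribution of type $(1,\dots,1)$ from this sum, but for composite $n$, and for other groups, the sum does not separate the types. The closest work on individual components is that of Garc\'ia-Prada--Heinloth--Schmitt \cite{GHS}, who use them to show that $\Gamma$ acts trivially on the middle cohomology, and the recursive algorithms of Garc\'ia-Prada--Heinloth \cite{GH} and Do \cite{Do}.

In this paper we answer the question for every rank, and for every simply connected semisimple group $G$ (Theorem~\ref{thm:main}). Let $Z$ be the centre of $G$, so that $\Gamma=H^1(X,Z)$. A type is now a grading $\fg=\bigoplus\fg_i$, and we write $G_0$ for the subgroup with Lie algebra $\fg_0$. The characters of $\Gamma$ attached to a character $\chi$ of $Z$ occur in a given type exactly when $\chi$ is trivial on the intersection of $Z$ with the connected centralizer of some commuting pair $(\sigma,e)\in G_0\times\fg_1$. For the trivial grading, the vanishing half of this statement is the theorem of Harder and Narasimhan. For $\SL(n,\C)$ we find that a character of order $m$ occurs in exactly $(m+1)^{n/m-1}$ of the $2^{n-1}$ types, which we list (Theorem~\ref{thm:SL}). The case $m=n$ supplies the step left open in \cite{HT,GO}.

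For the vanishing we stratify the stack of all Hodge bundles twice, by instability and by the generic orbit of the Higgs field. For vector bundles this strategy is due to \cite{GHS}, where it meets a convergence problem in the Grothendieck ring. That problem disappears if one works with a single isotypic part of compactly supported cohomology. The strata of the second kind are reduced to bundles for a possibly disconnected reductive group. We treat these by cutting $X$ along a loop, an idea borrowed from Goldman's twist flows \cite{Gol}. For the existence we start in a Levi subgroup, with the Hodge bundles which are maximal in the sense of Biquard--Collier--Garc\'ia-Prada--Toledo \cite{BCGT}. There $\Gamma$ permutes connected components. We then carry the resulting class up to $G$ by crossing walls in the space of parabolic weights, in the manner of Boden--Hu \cite{BH} and Thaddeus \cite{Tha}.

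The vanishing holds for all weights, and also without marked points. The existence statement is for suitable weights: the fixed components change from chamber to chamber, and we do not determine all the chambers in which a given type contributes. When $Z$ is not cyclic we determine the kernel of the action of $\Gamma$, but we decide the occurrence only of a generating set of its characters.

The paper is organized as follows. Section~\ref{sec:hodge} collects what we need on Hodge bundles. In Section~\ref{sec:main} we state the main theorem, reduce it to a vanishing theorem and an existence theorem, and work it out for $\SL(n,\C)$ and $\mathrm{Sp}(2n,\C)$. Section~\ref{sec:open} deals with Higgs fields lying generically in an open orbit. It is used in Section~\ref{sec:vanishing} to prove the vanishing theorem. The existence theorem is proved in Section~\ref{sec:existence}.

\section{Hodge bundles and their moduli}\label{sec:hodge}

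\subsection{Parabolic Higgs bundles}

Let $G$ be a connected, simply connected, semisimple complex group with centre $Z$. Fix a maximal torus $T$ and put $\ft_\Q=X_*(T)\otimes\Q$. By a \emph{Levi subgroup} $L$ we always mean one containing $T$, and $L=G$ is allowed. The Killing form $(\,,)_L$ of $\fl$ is positive semidefinite on $\ft_\Q$, and its kernel is the centre of $\fl$.

Let $D$ be a reduced effective divisor on $X$, possibly empty. A \emph{system of weights} is a collection $\alpha=(\alpha_p)_{p\in D}$ in $\ft_\Q$. Choose $N$ with $N\alpha_p\in X_*(T)$ for all $p$, and let $\rho:\cX\to X$ be the orbifold curve with isotropy $\mu_N$ along $D$. Write $K$ for its canonical bundle and $k=\deg K>0$. Near $p\in D$ we have, for $s\in\frac1N\Z$,
\begin{equation}\label{eq:floor}
\rho_*\cO(sp)=\cO_X(\lfloor s\rfloor p),\qquad \rho_*K(sp)=K_X(\lceil s\rceil p).
\end{equation}

A principal bundle on $\cX$ \emph{has weights $\alpha$} if near each $p$ it is induced from the $T$-bundle $\cO(\alpha_p\,p)$. A \emph{parabolic $L$-Higgs bundle} is an $L$-bundle $E$ on $\cX$ with weights $\alpha$, together with $\vp\in H^0(E(\fl)\otimes K)$. For $\SL(n,\C)$ these are strongly parabolic Higgs bundles \cite{NS}. In general they are parahoric torsors on $X$ with a Higgs field \cite{BS}, and the choice of $N$ is immaterial. Since $\cX$ is the quotient of a smooth curve by a finite group, the results of \cite{Sim} apply. In particular, a semistable $L$-Higgs bundle gives a semistable Higgs bundle in every representation on which the connected centre of $L$ acts by a character.

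\subsection{Hodge bundles and filtrations}

A \emph{type} is an element $\lambda\in\ft_\Q$, fixed from now on. Let $\fl_i$ be the $i$-eigenspace of $\ad\lambda$ on $\fl$, and let $L_0$ be the centralizer of $\lambda$ in $L$.

\begin{definition}
An \emph{$L$-Hodge bundle} of type $\lambda$ is a pair $(E,\vp)$, where $E$ is an $L_0$-bundle on $\cX$ and $\vp\in H^0(E(\fl_1)\otimes K)$. We denote by $\cM_L(\alpha)$ the stack of those with weights $\alpha$, and by $\cM_L^{\sst}(\alpha)$ the open substack on which the associated $L$-Higgs bundle is semistable. We omit $\alpha$ when it is arbitrary.
\end{definition}

The number $d_\lambda=\sum_i i\deg E(\fl_i)$ is locally constant on $\cM_L$.

For $\nu\in\ft_\Q$, let $\fl^j$ be the $j$-eigenspace of $\ad\nu$ and put $\fl^j_i=\fl^j\cap\fl_i$. Let $L^\nu$ be the centralizer of $\nu$ in $L$, and let $Q_\nu\subset L_0$ be the parabolic subgroup with Lie algebra $\fl_0^{\geq0}$. A \emph{$\nu$-filtration} of $(E,\vp)$ is a reduction of $E$ to $Q_\nu$ for which $\vp$ takes values in $\fl_1^{\geq0}$. Its associated graded object is an $L^\nu$-Hodge bundle. It also filters the Higgs bundle $E(\fl)$, and its \emph{degree} is
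\[
\sum_j j\deg\gr^jE(\fl).
\]
We call it \emph{maximal} if $\fl^{\geq0}$ is a maximal proper parabolic subalgebra of $\fl$.

An $L^\nu$-Hodge bundle $(E,\vp)$ gives complexes, in degrees $0$ and $1$,
\[
C^j:\quad E(\fl_0^j)\xrightarrow{\ \ad\vp\ }E(\fl_1^j)\otimes K .
\]
Their sum is the deformation complex of the induced $L$-Hodge bundle. By Serre duality,
\begin{equation}\label{eq:serre}
\HH^2(C^j)^*=\{s\in H^0(E(\fl_{-1}^{-j}))\mid[\vp,s]=0\}.
\end{equation}
For an open substack $\cF\subset\cM_{L^\nu}$, let $\cF^+$ be the stack of $L$-Hodge bundles equipped with a $\nu$-filtration whose graded object lies in $\cF$.

\begin{lemma}\label{lem:tower}
If $\HH^2(C^j)=0$ on $\cF$ for all $j>0$, then $\cF^+\to\cF$ is a tower of torsors under the vector bundle stacks $[\HH^1(C^j)/\HH^0(C^j)]$, $j>0$.
\end{lemma}
\begin{proof}
Lift $(E,\vp)$ one weight at a time, through the quotients of $Q_\nu$ and $\fl_1^{\geq0}$ by their parts of higher weight. At weight $j$ the obstruction lies in $\HH^2(C^j)$, the lifts form a torsor under $\HH^1(C^j)$, and their automorphism group is $\HH^0(C^j)$. As $\HH^2$ vanishes, $R\Gamma(C^j)$ is locally on $\cF$ a complex of two vector bundles.
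\end{proof}

\subsection{Stability and change of weights}

We call a morphism of stacks a \emph{homeomorphism} if it is finite and bijective on points and on automorphism groups. Such a morphism preserves cohomology.

\begin{proposition}\label{prop:HN}
Every $L$-Hodge bundle has a unique filtration, with $\nu\in[\fl,\fl]$, such that each $\gr^jE(\fl)$ is a semistable Higgs bundle of slope $j$. Its degree $\eta\geq0$ is upper semicontinuous on $\cM_L$, takes a discrete set of values, and vanishes exactly on $\cM_L^{\sst}$. Each level set of $\eta$ is homeomorphic to a disjoint union of stacks $\cF^+$, where $\cF$ is a union of components of some $\cM^{\sst}_{L^\nu}$ specified by degrees and weights.
\end{proposition}
\begin{proof}
The Harder--Narasimhan filtration of the Higgs bundle $E(\fl)$ comes from a $\vp$-invariant parabolic reduction with semistable Levi quotient \cite{AB,DP}. A multiple of $\lambda$ defines automorphisms of $E$ which rescale $\vp$. By uniqueness they preserve the filtration, so it is a $\nu$-filtration. The Harder--Narasimhan polygon rises under specialization, and $\eta=\sum j^2\rk\gr^jE(\fl)$ increases strictly with it. Where the polygon is constant, the limit of the filtrations in the Quot schemes is the filtration of the limit. This gives the last statement.
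\end{proof}

If the filtration in the proposition is non-trivial, then every maximal filtration coarsening it has positive degree, because fundamental coweights have non-negative inner products. So a Hodge bundle is semistable if and only if all its maximal filtrations have degree $\leq0$.

An \emph{$L$-wall} is a set of weights of the form
\[
(\nu,d)_L+\sum_{p\in D}(\nu_p,\alpha_p)_L=0 ,
\]
where $\nu$ defines a maximal parabolic subgroup of $L$, $d\in X_*(T)$, and the $\nu_p$ are conjugate to $\nu$ under the Weyl group of $L$. The left-hand sides are the possible degrees of reductions to maximal parabolic subgroups. For $D\neq\emptyset$ the walls form a locally finite family of hyperplanes. We call $\alpha$ \emph{$L$-generic} if it lies on no $L$-wall, and \emph{generic} if it is $G$-generic.

For $L$-generic weights, semistable Higgs bundles are stable. Their infinitesimal automorphisms are then central, so $\cM_L^{\sst}(\alpha)$ is smooth by \eqref{eq:serre}. For generic weights, a semistable $G$-Higgs bundle is fixed by $\C^*$ exactly when it comes from a Hodge bundle \cite{Sim}, and that Hodge bundle is unique. The \emph{fixed components of type $\lambda$} are thus the components of the stacks $\cM^{\sst}_G((w_p\alpha_p)_p)$, with $w_p$ in the Weyl group. They are smooth proper Deligne--Mumford stacks.

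We say that $\lambda$ is \emph{indecomposable} if the roots $\beta$ with $\beta(\lambda)\in\{0,1\}$ span $\ft^*$. Otherwise every Hodge bundle has a non-trivial torus of automorphisms, and for generic weights there are no fixed components of type $\lambda$.

Call $\alpha$ \emph{regular} if $\beta(\alpha_p)\notin\Z$ for all $p$ and all roots $\beta$ of $G$. This is the case of full flags. The isotropy at $p$ then has centralizer $T$. Hence the fibre at $p$ of a $\nu$-filtration is defined by a Weyl conjugate $\nu_p$ of $\nu$, which we call its \emph{position} at $p$. By \eqref{eq:floor}, the description of $\cM_L(\alpha)$ on $X$ involves only the integers $\lfloor\beta(\alpha_p)\rfloor$ for the roots $\beta$ of $L$. We may therefore identify the stacks $\cM_L(\alpha)$ for which these integers agree. The degree of a given filtration becomes an affine function of $\alpha$, with linear part
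\begin{equation}\label{eq:linear}
\alpha\longmapsto\sum_{p\in D}(\nu_p,\alpha_p)_L .
\end{equation}
In particular $\cM_L^{\sst}(\alpha)$ changes only at $L$-walls. It does not change when a central element of $\fl$ is added to some $\alpha_p$.

\begin{lemma}\label{lem:add}
Add a point $p$ to $D$, with a sufficiently small regular weight $\alpha_p$ such that $\beta(\alpha_p)<0$ for all roots $\beta$ of $\fl_1$. The new stack $\cM_L$ is a bundle over the old one, with fibre the flag variety of $L_0$. Semistable points map to semistable points, and all points over a stable point are stable.
\end{lemma}
\begin{proof}
The weight adds a reduction of $E_p$ to a Borel subgroup of $L_0$. By \eqref{eq:floor}, the condition on $\vp$ at $p$ is that it has no pole. The degrees of reductions, which lay in a discrete set, change by a uniformly small amount.
\end{proof}

Such weights exist: perturb a small positive multiple of $-\lambda$.

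\section{The variant cohomology}\label{sec:main}

\subsection{Admissible characters and the main result}

Cohomology has complex coefficients. For a stack locally of finite type, $H^*_c$ denotes the direct limit of the compactly supported cohomology of its open substacks of finite type.

The group $\Gamma=H^1(X,Z)$ acts on the cohomology of $\cM_L$, by twisting $E$ with $Z$-bundles. Twisting preserves filtrations and their degrees. A character $\chi$ of $Z$ and a class $b\in H_1(X,\Z)$ give a character of $\Gamma$,
\[
(\chi\otimes b)(\gamma)=\chi(\langle\gamma,b\rangle).
\]
If $Z$ is cyclic, every character of $\Gamma$ has this form with $b$ primitive, and it then has the same order as $\chi$. Dually, a primitive class $c\in H^1(X,\Z)$ gives an embedding $Z\to\Gamma$, $z\mapsto z\otimes c$.

By a \emph{triple} in $\fl$ we mean an $\mathfrak{sl}_2$-triple $(e,h,f)$, possibly zero, with $e\in\fl_1$, $h\in\fl_0$ and $f\in\fl_{-1}$. Every $e\in\fl_1$ belongs to a triple, and $L_0$ has finitely many orbits on $\fl_1$ \cite{Vin}. The centralizer of a triple in $L_0$ is reductive and contains $Z$, but it need not be connected.

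\begin{definition}\label{def:adm}
A character $\chi$ of $Z$ is \emph{$\lambda$-admissible} if there are a triple in $\fg$, with centralizer $R$ in $G_0$, and an element $\sigma$ of a compact subgroup of $R$, such that $\chi$ is trivial on $Z\cap Z_R(\sigma)^0$.
\end{definition}

Here $Z_R(\sigma)^0$ is the identity component of the centralizer of $\sigma$ in $R$.

\begin{theorem}\label{thm:main}
Let $\lambda$ be an indecomposable type, $\chi$ a character of $Z$, and $b\in H_1(X,\Z)$ a primitive class. The character $\chi\otimes b$ occurs in the cohomology of the union of the fixed components of type $\lambda$, for some $D$ and some generic weights, if and only if $\chi$ is $\lambda$-admissible.
\end{theorem}
\begin{proof}
Choose $c$ with $\langle c,b\rangle=1$. Then $\chi\otimes b$ restricts to $\chi$ on $Z\otimes c$. So Theorem~\ref{thm:vanishing} below gives one implication, and Theorem~\ref{thm:existence} gives the other.
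\end{proof}

\begin{theorem}\label{thm:vanishing}
Suppose that $\chi$ is not $\lambda$-admissible, and let $c\in H^1(X,\Z)$ be primitive. For any $D$ and any weights, generic or not, the character $\chi$ of $Z\otimes c$ does not occur in $H^*_c(\cM_G^{\sst}(\alpha))$.
\end{theorem}

\begin{theorem}\label{thm:existence}
Suppose that $\lambda$ is indecomposable and $\chi$ is $\lambda$-admissible, and let $b$ be primitive. For any $D$ with $|D|\geq\rk G+2$ there are regular generic weights $\alpha$ such that $\chi\otimes b$ occurs in $H^*(\cM^{\sst}_G(\alpha))$.
\end{theorem}

Let $Z_\lambda$ be the intersection of all the subgroups $Z\cap Z_R(\sigma)^0$ of Definition~\ref{def:adm}.

\begin{corollary}
Let $\lambda$ be indecomposable. The subgroup of $\Gamma$ which acts trivially on the cohomology of the fixed locus of type $\lambda$, for all $D$ and all generic weights, is $H^1(X,Z_\lambda)$.
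\end{corollary}
\begin{proof}
Admissible characters are trivial on $Z_\lambda$. So the subgroups $Z_\lambda\otimes c$, which generate $H^1(X,Z_\lambda)$, act trivially. If $\gamma\notin H^1(X,Z_\lambda)$, then $\langle\gamma,b\rangle\notin Z\cap Z_R(\sigma)^0$ for some primitive $b$ and some $R,\sigma$. Hence there is an admissible $\chi$ with $(\chi\otimes b)(\gamma)\neq1$.
\end{proof}

\subsection{The special linear and symplectic groups}

Consider, as in \cite{GO}, the moduli space of strongly parabolic Higgs bundles of rank $n$ with determinant $\Lambda$, trace-free Higgs field and generic weights. We allow arbitrary flags, and also $D=\emptyset$ with $\deg\Lambda$ prime to $n$. Types are sequences $(n_1,\dots,n_l)$ of positive integers with sum $n$.

\begin{theorem}\label{thm:SL}
Let $\kappa$ be a character of order $m$ of the group of $n$-torsion line bundles. If $\kappa$ occurs in the cohomology of the fixed locus of type $(n_1,\dots,n_l)$, then
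\begin{equation}\label{eq:div}
n_1+n_2t+\dots+n_lt^{l-1}=(1+t+\dots+t^{m-1})\,q(t)
\end{equation}
for a polynomial $q$ with non-negative integer coefficients. Conversely, if \eqref{eq:div} holds and $|D|\geq n+1$, then $\kappa$ occurs in this type for full flags, any $\Lambda$, and suitable generic weights. Exactly $(m+1)^{n/m-1}$ types satisfy \eqref{eq:div}.
\end{theorem}
\begin{proof}
We may move the weights to rational ones in the same chamber. After enlarging $N$, and marking a point if $D=\emptyset$, the parabolic determinant has an $n$-th root on $\cX$. Tensoring by its inverse brings us to the setting of Section~\ref{sec:hodge} with $G=\SL(n,\C)$. In the other direction, with full flags any $\Lambda$ can be reached by tensoring with a parabolic line bundle \cite[Section 2.4]{GO}. These operations commute with $\Gamma$ and preserve types.

It remains to compute the admissible characters. The eigenvalues of $\lambda$ on $\C^n$ differ successively by $1$ and have multiplicities $n_1,\dots,n_l$. A triple decomposes $\C^n$ into graded irreducible $\mathfrak{sl}_2$-modules, each occupying an interval $I\subset\{1,\dots,l\}$. If $I$ occurs $r_I$ times, then $n_i=\sum_{I\ni i}r_I$, and every such collection $(r_I)$ arises. We have
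\[
R=\Big\{(g_I)\in\prod_I\GL(r_I)\ \Big|\ \prod_I(\det g_I)^{|I|}=1\Big\}.
\]
Passing to $Z_R(\sigma)$ replaces each $\GL(r_I)$ by a Levi subgroup. Let $d$ be the greatest common divisor of the lengths $|I|$ which occur. Then $Z_R(\sigma)^0$ is cut out by $\prod(\det g_I)^{|I|/d}=1$, so it meets $Z=\mu_n$ in $\mu_{n/d}$. A character of order $m$ is trivial on $\mu_{n/d}$ exactly when $m$ divides $d$. An interval whose length is divisible by $m$ can be cut into intervals of length $m$, so admissibility is equivalent to \eqref{eq:div}.

Finally write $q=\sum_{j=1}^{n/m}t^{a_j}$ with $0=a_1\leq a_2\leq\cdots$. All $n_i$ are positive exactly when $0\leq a_{j+1}-a_j\leq m$ for all $j$. This gives the count.
\end{proof}

For example, characters of order $2$ in rank $4$ occur in the types $(2,2)$, $(1,2,1)$ and $(1,1,1,1)$. Characters of order $3$ in rank $6$ occur in the types $(2,2,2)$, $(1,2,2,1)$, $(1,1,2,1,1)$ and $(1,1,1,1,1,1)$. A character of order $n$ occurs only in type $(1,\dots,1)$. In particular, the arguments of \cite{HT,GO} now apply in every prime rank.

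\begin{corollary}
Let $G=\mathrm{Sp}(2n,\C)$ and let $\lambda$ be indecomposable. If $1/2$ is not an eigenvalue of $\lambda$ on $\C^{2n}$, then the fixed locus of type $\lambda$ has no variant cohomology. If it is, then every character of $\Gamma$ occurs in type $\lambda$ for some generic weights.
\end{corollary}
\begin{proof}
In the first case no graded irreducible $\mathfrak{sl}_2$-submodule of even dimension is self-dual. So $R$ is a product of general linear and symplectic groups, and every $Z_R(\sigma)$ is connected. In the second case take $e$ of rank one, from the eigenvalue $-1/2$ to the eigenvalue $1/2$. Then $R$ has a factor $\mathrm O(1)$, and $-1\notin R^0$.
\end{proof}

\begin{remark}
With $\sigma=1$, Definition~\ref{def:adm} asks that some orbit in $\fg_1$ carry an equivariant local system with central character $\chi$, as in Lusztig's generalized Springer correspondence \cite{Lus}. Other $\sigma$ are needed in general. Let $G=\mathrm{Spin}(7,\C)$, and let $\lambda$ have eigenvalues $\pm2,\pm1,0,0,0$ on $\C^7$. Every triple has either a repeated self-dual interval or a non-self-dual interval of odd length, so $Z\subset R^0$. But the triple of Jordan type $(5,1,1)$ has $R$ a double cover of $\mathrm O(2)$, in which a reflection has finite centralizer. So the non-trivial character is admissible.
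\end{remark}

\section{Higgs fields in an open orbit}\label{sec:open}

In this section and the next we fix a character $\chi$ of $Z$ and a primitive class $c$. The $Z$-bundles $z\otimes c$ are all induced from one cyclic cover of $X$, so twisting by them defines an action of $Z$ on our stacks.

\subsection{Acyclic stacks}

We call a stack with an action of $Z$ \emph{acyclic} if $\chi$ does not occur in its compactly supported cohomology. We use the standard formalism of such cohomology \cite{LO}. In the next lemma all maps are equivariant and all functions are invariant.

\begin{lemma}\label{lem:acyclic}\mbox{}
\begin{enumerate}
\item Let $u$ be an upper semicontinuous function on $\cY$, with values in a finite or infinite sequence $u_0<u_1<\cdots$. Suppose that $u^{-1}(u_i)$ is acyclic for all $i>0$. Then $\cY$ is acyclic if and only if $u^{-1}(u_0)$ is.
\item If $\cY'\to\cY$ is a tower of bundles of affine spaces or of torsors under vector bundle stacks, then $\cY'$ is acyclic if and only if $\cY$ is.
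\item If $\cY$ has an invariant morphism to a variety with acyclic fibres, then $\cY$ is acyclic.
\item Let $\cY'\to\cY$ be a torsor under a linear algebraic group $J$ whose action commutes with $Z$, and let $\cY$ have finite dimension. If $\cY'$ is acyclic, so is $\cY$.
\end{enumerate}
\end{lemma}
\begin{proof}
Direct limits are exact, so excision and base change for $H^*_c$ extend to stacks locally of finite type. In (1), excision shows that the open substacks $\{u\leq u_i\}$ all have the same $\chi$-part, and $H_c^*(\cY)$ is the direct limit of their cohomologies. Item (2) is homotopy invariance. In (3), the $\chi$-part of the direct image with compact supports has zero stalks.

For (4), let $U$ be an open subset of a representation of $J$ on which $J$ acts freely, with quotient a variety. By (3), applied to the map to $U/J$, the stack $(\cY'\times U)/J$ is acyclic. It is open in a vector bundle over $\cY$. If the complement of $U$ has large enough codimension, its cohomology computes any given $H^i_c(\cY)$.
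\end{proof}

\subsection{Framed bundles}

Let $R$ be a possibly disconnected reductive group containing $Z$ as a central subgroup, and let $R_c$ be a maximal compact subgroup. Consider the condition
\begin{equation}\label{eq:cond}
\chi\text{ is non-trivial on }Z\cap Z_R(\sigma)^0\text{ for every }\sigma\in R_c .
\end{equation}

\begin{lemma}\label{lem:framed}
Let $S\subset X$ be finite and non-empty, and consider an orbifold structure on $X$ supported on $S$. Let $\cB_R$ be the stack of $R$-bundles on this orbifold whose fibres over $S$, with their isotropy actions, are identified with given ones. If \eqref{eq:cond} holds, then $\cB_R$ is acyclic.
\end{lemma}
\begin{proof}
The stack is smooth, so by Poincar\'e duality we must show that $\chi^{-1}$ does not occur in $H^*(\cB_R)$. The holomorphic structures on a smooth bundle form an affine space. Hence each component of $\cB_R$ has the homotopy type of the classifying space of a framed gauge group (Atiyah--Bott \cite{AB}; see also \cite{Tel}). In other words, $\cB_R$ has the homotopy type of the space of topological $R_c$-bundles on $\Sigma$ which are prescribed on $\partial\Sigma$, where $\Sigma$ is $X$ with small discs around $S$ removed.

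The surface $\Sigma$ is obtained from its boundary by attaching $2g+|S|-1$ one-cells and a single two-cell. We choose the one-cells to include standard generators $a_i,b_i$, with $c$ equal to $1$ on $b_1$ and to $0$ on the others. Our space is then the homotopy fibre of the attaching map:
\[
Y=\big\{(x,y,r,\omega)\ \big|\ x,y\in R_c,\ r\in R_c^{2g+|S|-3},\ \omega\text{ a path in $R_c$ from $1$ to }[x,y]\,w(r)\big\}.
\]
Here $x,y$ are the holonomies along $a_1,b_1$, and $w$ is the rest of the attaching word. An element $z\in Z$ acts by $y\mapsto zy$.

The map which forgets $y$ is proper and $Z$-invariant, and its non-empty fibres are cosets $y\,Z_{R_c}(x)$. The subgroup $Z\cap Z_{R_c}(x)^0=Z\cap Z_R(x)^0$ acts on such a fibre by maps homotopic to the identity. By \eqref{eq:cond}, $\chi^{-1}$ does not occur in the cohomology of any fibre. By the Leray spectral sequence it does not occur in $H^*(Y)$.
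\end{proof}

\subsection{The open orbit}\label{subsec:open}

Let $L$ be a Levi subgroup with a triple such that $h-2\lambda$ is central in $\fl$, and let $R$ be the centralizer of the triple in $L_0$. For $v\in\fl_1$ put
\[
\Delta(v)=\prod_{i>0}\det\big((\ad v)^{2i}:\fl_{-i}\to\fl_i\big).
\]
This polynomial transforms under $L_0$ by a character, and $\Delta(e)\neq0$. If $\Delta(v)\neq0$, then $[\fl_0,v]\supset(\ad v)^2\fl_{-1}=\fl_1$, so the orbit of $v$ is open. Hence $\{\Delta\neq0\}$ is the single orbit $L_0e\cong L_0/R$. Let $\cM_L^\circ\subset\cM_L$ be the open substack where $\Delta(\vp)$ is not identically zero.

\begin{proposition}\label{prop:open}
If \eqref{eq:cond} holds, then $\cM_L^\circ$ is acyclic.
\end{proposition}
\begin{proof}
The map $\ad\vp:E(\fl_0)\to E(\fl_1)\otimes K$ is generically surjective, so $\cM_L^\circ$ is smooth. We fix the degree of $E$, so that the dimension is constant. Below, this only restricts us to an invariant union of components.

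The divisor of $\Delta(\vp)^N$ defines an invariant map to a symmetric power of $X$. By Lemma~\ref{lem:acyclic}(3) we may fix this divisor. Let $S$ be a non-empty finite set containing $D$ and its support. Choose a square root of $K_X$ and twist $E$ by it through the central cocharacter $h$ of $L_0$. On $X\smallsetminus S$ the field $\vp$ is then the same thing as a reduction of the twisted bundle to $R$.

We next remove the local moduli at $x\in S$. Let $u$ be a uniformizer of $\cX$ at $x$, and let $s$ be the order of vanishing of $\Delta(\vp)$ there. In a formal trivialization, the image of $\ad\vp:\fl_0[[u]]\to\fl_1[[u]]$ contains $u^s\fl_1[[u]]$. So if $\vp'\equiv\vp$ modulo $u^\ell$ with $\ell>2s$, there is $\xi\in u^{\ell-s}\fl_0[[u]]$ with $\exp(\xi)\vp'\equiv\vp$ modulo $u^{\ell+1}$. By averaging we may take $\xi$ invariant under the isotropy group. Iterating, we see that $\vp'$ and $\vp$ are formally isomorphic. The same argument works in families.

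Fix $\ell$ large enough for all $x\in S$. By Lemma~\ref{lem:acyclic}(4) we may add trivializations of $E$ modulo $u^\ell$ along $S$. By (3) we may then prescribe the jets of $\vp$ modulo $u^\ell$. Let $\cB$ be the resulting stack, and choose formal fields $\vp_x$ with the prescribed jets. We introduce three further objects:
\begin{itemize}
\item the group $J$, the product of the formal automorphism groups of the $\vp_x$;
\item the algebraic group $Y$, the product of the stabilizers of their jets in the gauge groups modulo $u^\ell$;
\item the stack $\widetilde\cB$ of pairs $(E,\vp)$ with formal trivializations along $S$ in which $\vp=\vp_x$.
\end{itemize}
By the previous paragraph, $\widetilde\cB\times Y\to\cB$ is a $J$-torsor. Let $J'\subset J$ be the normal subgroup of elements congruent to $1$ to a sufficiently high order. It acts trivially on $Y$, so $(\widetilde\cB/J')\times Y\to\cB$ is a torsor under the linear algebraic group $J/J'$. It is therefore enough to show that $\widetilde\cB/J'$ is acyclic.

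By formal gluing \cite{BL}, $\widetilde\cB$ is the stack of $R$-bundles on $X\smallsetminus S$ which are identified, over the punctured formal discs, with the $R$-bundles defined by the $\vp_x$. Each of the latter becomes trivial on a ramified cover, so it extends to an orbifold disc. Let $J''$ be the group of automorphisms of these extensions which are the identity on the closed fibres. Then $\widetilde\cB/J''$ is the stack $\cB_R$ of Lemma~\ref{lem:framed}. Since $R$ is closed in $L_0$, the congruence subgroups defined using $R$ and using $L_0$ are cofinal. So $J'$ is a subgroup of finite codimension in the pro-unipotent group $J''$. Thus $\widetilde\cB/J'\to\cB_R$ is a bundle of affine spaces, and we conclude by Lemmas~\ref{lem:framed} and~\ref{lem:acyclic}(2).
\end{proof}

\section{The vanishing of the variant part}\label{sec:vanishing}

\subsection{The stratification by generic orbit}

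Let $L$ be any Levi subgroup. For an $L_0$-orbit $O\subset\fl_1$, let $\cM_O\subset\cM_L$ be the locally closed substack where $\vp$ takes values in $O$ at a general point of $X$. Choose a triple with $e\in O$ and $h\in\ft_\Q$, and put $\nu=h-2\lambda$. The triple lies in $\fl^\nu$, and the Levi subgroup $L^\nu$ is as in Section~\ref{subsec:open}.

\begin{proposition}\label{prop:JM}
Every point of $\cM_O$ has a unique $\nu$-filtration whose graded object lies in $\cM^\circ_{L^\nu}$. Its degree $\delta$ is upper semicontinuous on $\cM_O$, and
\begin{equation}\label{eq:bound}
\delta\geq-\tfrac k2(h,h)_L-2d_\lambda .
\end{equation}
Each level set of $\delta$ is homeomorphic to $\cF^+$, for an invariant union $\cF$ of components of stacks $\cM^\circ_{L^\nu}$, and $\HH^2(C^j)=0$ on $\cF$ for $j>0$. If $\nu$ is central in $\fl$ and equality holds in \eqref{eq:bound}, then $\Delta(\vp)$ has no zeros.
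\end{proposition}
\begin{proof}
Let $\fl(j)$ be the $j$-eigenspace of $\ad h$. The filtration $\fl(\geq j)$ is the Jacobson--Morozov filtration, and it depends only on the line through $e$. Its stabilizer in $L_0$ is $Q_\nu$, so we get a map $O\to L_0/Q_\nu$ with fibre $Q_\nu e$. The representation theory of $\mathfrak{sl}_2$ gives
\begin{equation}\label{eq:onto}
[\fl_0^j,e]=\fl_1^j\qquad(j\geq0).
\end{equation}
Since orbits of unipotent groups are closed, it follows that $Q_\nu e=L^\nu_0e+\fl_1^{>0}$. So $\vp$ determines a unique filtration of the required kind over a dense open subset of $\cX$. It extends to $\cX$ because $L_0/Q_\nu$ is proper. By \eqref{eq:onto} the differential of $C^j$ is generically surjective, so $\HH^2(C^j)=0$.

Let $F_j\subset E(\fl)$ be the subbundle corresponding to $\fl(\geq j)$, and put $G_j=F_j/F_{j+1}$. Then
\[
\delta+2d_\lambda=\sum_jj\deg G_j=\sum_{j\in\Z}\deg F_j .
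\]
Under specialization inside $\cM_O$, the limit of $F_j$ in the Quot scheme agrees generically with the $F_j$ of the limit, which is therefore its saturation. So $\delta$ can only increase, and it stays constant exactly when the filtration specializes. This proves semicontinuity and the description of the level sets.

Finally, $G_{-j}$ is dual to $G_j$, and for $j>0$ the map $(\ad\vp)^j:G_{-j}\to G_j\otimes K^j$ is generically an isomorphism. Hence $2\deg G_j\geq-jk\dim\fl(j)$, with equality only if it is an isomorphism everywhere. Multiplying by $j$ and summing over $j>0$ gives \eqref{eq:bound} and the last statement.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}

Suppose that $\chi$ is not admissible. We first check that \eqref{eq:cond} holds for the centralizer $R'$ in $L_0$ of any triple in any Levi subalgebra $\fl$. Let $R$ be its centralizer in $G_0$, and let $\sigma$ lie in a compact subgroup of $R'$. The connected centre $A$ of $L$ is a torus in the connected group $Z_R(\sigma)^0$, so its centralizer there is connected. This centralizer contains $Z\cap Z_R(\sigma)^0$ and lies in $Z_{R'}(\sigma)$, because $L=Z_G(A)$. So $Z\cap Z_{R'}(\sigma)^0$ contains $Z\cap Z_R(\sigma)^0$, on which $\chi$ is non-trivial.

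Next, the whole stack $\cM_L$ is acyclic for every $L$. We may fix $d_\lambda$. By Propositions~\ref{prop:JM} and~\ref{prop:open} and Lemmas~\ref{lem:tower} and~\ref{lem:acyclic}(2), the level sets of $\delta$ on $\cM_O$ are acyclic. The values of $\delta$ are discrete, and bounded below by \eqref{eq:bound}. So $\cM_O$ is acyclic by Lemma~\ref{lem:acyclic}(1). There are finitely many orbits $O$, and excision shows that $\cM_L$ is acyclic.

We now prove by induction on $\dim L$ that $\cM_L^{\sst}$ is acyclic for all weights. Let $\cF^+$ be one of the pieces of a level set $\eta>0$ in Proposition~\ref{prop:HN}. Then $L^\nu\neq L$, so $\cF$ is acyclic. For $j>0$ the Higgs bundle $E(\fl^{-j})$ is semistable of negative slope. It has no non-zero section killed by $\ad\vp$, so $\HH^2(C^j)=0$ by \eqref{eq:serre}. Hence $\cF^+$ is acyclic. Since $\cM_L$ is acyclic, Lemma~\ref{lem:acyclic}(1) applied to $\eta$ shows that $\cM_L^{\sst}$ is acyclic. The case $L=G$ is the theorem. \qed

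\section{The construction of variant classes}\label{sec:existence}

Let $\lambda$ be indecomposable, let $\chi$ be admissible, and put $\kappa=\chi\otimes b$ with $b$ primitive. We say that \emph{$\kappa$ occurs for $(L,D)$} if it occurs in $H^*(\cM_L^{\sst}(\alpha))$ for some regular $L$-generic weights on $D$. By Lemma~\ref{lem:add} this property persists when $D$ is enlarged, since pullback to a flag bundle is injective on cohomology.

\subsection{Maximal Hodge bundles}

\begin{proposition}\label{prop:base}
There is a Levi subgroup $L$ such that $\kappa$ occurs for $(L,D)$ whenever $D\neq\emptyset$.
\end{proposition}
\begin{proof}
Take a triple, $R$ and $\sigma$ as in Definition~\ref{def:adm}, and let $A$ be a maximal torus of $Z_R(\sigma)^0$. After conjugation by $G_0$ we have $A\subset T$ and $h\in\ft_\Q$. Put $L=Z_G(A)$ and $R'=R\cap L$. The element $h-2\lambda$ lies in the Lie algebra of the centre of $R$, hence in that of $A$, so it is central in $\fl$. We have $Z_{R'}(\sigma)^0=A$, and this is the connected centre of $L$. A semisimple automorphism of a non-trivial connected semisimple group has a fixed subgroup of positive dimension. Therefore $T'=(R')^0$ is a torus. By hypothesis $\chi$ is trivial on $Z\cap A$.

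We first work without marked points. Consider a semistable $L$-Hodge bundle with $d_\lambda=-k(\lambda,\lambda)_L$. The following rigidity argument is that of \cite{BCGT}. Let $(e',h',f')$ be a triple for its generic orbit. Semistability gives $\delta\leq0$, so $(h',h')_L\geq(2\lambda,2\lambda)_L$ by \eqref{eq:bound}. But $2\lambda-h'$ commutes with the triple, so it is orthogonal to $h'$. Hence $2\lambda-h'$ is central, $h'=h$, and equality holds in \eqref{eq:bound}. So $\Delta(\vp)$ has no zeros. After twisting by a square root of $K_X$ through $h$, the field $\vp$ defines an $R'$-bundle on $X$. Its topological isomorphism class is locally constant and $\Gamma$-equivariant.

Choose standard generators $a_i,b_i$ of $\pi_1(X)$ with $[b_1]=b$. Let $P$ be the flat $R'$-bundle with holonomy $\sigma$ along $a_1$ and trivial holonomy along the other generators. It defines a Hodge bundle with $\vp=e$ and the above value of $d_\lambda$. Under the non-abelian Hodge correspondence, this is the product of the unitary representation $P$ and a uniformizing representation into the $\SL(2,\C)$ of the triple. The Zariski closure of its image is reductive, with connected centralizer $A$ in $L$. So the representation is irreducible and the Hodge bundle is stable.

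We claim that if $\gamma P\cong P$ topologically, then $\langle\gamma,b\rangle\in A$. Write $\gamma=\gamma_1\gamma_2$, where $\gamma_1$ is trivial on all generators except $a_1$ and $\gamma_2$ is trivial on $a_1$. Comparing the induced $\pi_0(R')$-bundles, we see that $\gamma_2$ takes values in $T'$, and that $\sigma$ and $\gamma(a_1)\sigma$ are conjugate in $\pi_0(R')$. Both $P$ and $\gamma_1P$ are pulled back by a map from $X$ to a circle, on which bundles are classified by conjugacy classes in $\pi_0(R')$. So $\gamma_1P\cong P$, and hence $\gamma_2P\cong P$.

The topological lifts to $R'$ of the $\pi_0(R')$-bundle of $P$ form a torsor under the twisted cohomology group
\[
H^2(X,\pi_1(T'))=\pi_1(T')/(\sigma-1)\pi_1(T').
\]
Automorphisms of the $\pi_0(R')$-bundle fix the class of $P$, because they come from the circle, where the lift is unique. So the difference of the classes of $\gamma_2P$ and $P$ is zero. The relation $\prod[a_i,b_i]=1$ shows that this difference is $\pm(\sigma-1)\zeta$, where $\zeta$ is a logarithm of $\langle\gamma,b\rangle$ in the Lie algebra of $T'$. We can therefore choose $\zeta$ fixed by $\sigma$. Then $\langle\gamma,b\rangle\in Z_{T'}(\sigma)^0=A$, as claimed.

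Now put small $L$-generic weights on $D$, as in Lemma~\ref{lem:add}. Semistable points with our value of $d_\lambda$ still determine a topological $R'$-bundle, and some component of $\cM_L^{\sst}(\alpha)$ determines $P$. By the claim, $\kappa$ is trivial on the stabilizer of this component in $\Gamma$. So $\kappa$ occurs in $H^0(\cM_L^{\sst}(\alpha))$.
\end{proof}

\subsection{Crossing a wall}

\begin{proposition}\label{prop:step}
Let $L$ be a maximal proper Levi subgroup of a Levi subgroup $M$. Suppose that $M$ has a root $\beta_0$ which is not a root of $L$, with $\beta_0(\lambda)\in\{0,\pm1\}$. If $\kappa$ occurs for $(L,D)$ with $|D|\geq2$, then it occurs for $(M,D+p)$, for any $p\notin D$.
\end{proposition}
\begin{proof}
Choose a primitive cocharacter $\nu$ in $[\fm,\fm]$ with $M^\nu=L$ and $\beta_0(\nu)>0$. Choose a $\Gamma$-orbit $\cF$ of components of $\cM_L^{\sst}(\alpha)$ in whose cohomology $\kappa$ occurs. The $M$-Hodge bundles induced from $\cF$ have a split $\nu$-filtration. Its degree is constant on $\cF$, and by \eqref{eq:linear} it vanishes on an $M$-wall $W$.

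\emph{Step 1: the choice of weights.} Fix $p_0\in D$. Adding a multiple of $\nu$ to $\alpha_{p_0}$ does not change $\cF$, so we may assume $\alpha\in W$. The equation of $W$ involves every point of $D$, and $|D|\geq2$. So after a small perturbation inside $W$ the weights are regular.

For such weights, the Higgs bundles $E(\fm^j)$ attached to points of $\cF$ are semistable of degree zero. A non-zero section killed by $\ad\vp$ therefore vanishes nowhere. For $j\neq0$ this is impossible, since by regularity the isotropy at $p_0$ has no invariant vector in $\fm^j$. With \eqref{eq:serre} we get
\begin{equation}\label{eq:H02}
\HH^0(C^j)=\HH^2(C^j)=0\qquad(j\neq0).
\end{equation}
So $T_\pm=\bigoplus_{\pm j>0}\HH^1(C^j)$ are vector bundles on $\cF$. Their ranks $r_\pm$ are given by Riemann--Roch.

We use the point $p$ to arrange that $r_+\neq r_-$. The open cone on which the roots of $\fl_1$ are negative is invariant under translation by multiples of $\nu$. So it meets the hyperplane $\beta_0=0$, and does so at some point lying on no other root hyperplane. Perturbing a small multiple of this point gives two weights $\alpha_p$ as in Lemma~\ref{lem:add}, separated only by $\beta_0=0$. For each of them, replace $\cF$ by the flag bundle over it, and return to the wall by adding a small multiple of $\nu$ to $\alpha_{p_0}$. By \eqref{eq:floor}, when $\beta_0(\alpha_p)$ passes from negative to positive, the pair $(r_+,r_-)$ changes by
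\[
(-1,1),\qquad(1,0),\qquad(0,-1)
\]
according as $\beta_0(\lambda)$ is $0$, $1$ or $-1$. So $r_+\neq r_-$ for one of the two choices. Replacing $\nu$ by $-\nu$ if necessary, we have $r_+>r_-$.

Finally perturb $\alpha$ inside $W$ so that it lies on no other $M$-wall. Choose $\alpha^\pm$ close to $\alpha$ on the two sides of $W$, so that the $\nu$-filtration has negative degree for $\alpha^+$ and positive degree for $\alpha^-$. These weights are regular and $M$-generic.

\emph{Step 2: a closed substack of $\cM_M^{\sst}(\alpha^+)$.} By Lemma~\ref{lem:tower} and \eqref{eq:H02}, $\cF^+\to\cF$ is a tower of affine bundles. The split objects form a section, with normal bundle $T_+$. Let $\cP$ be the complement of this section.

Points of $\cF^+$ are $\alpha$-semistable, because their adjoint bundles are extensions of semistable Higgs bundles of degree zero. Consider a maximal filtration of an $\alpha$-semistable object. If its degree at $\alpha$ is negative, it remains negative at $\alpha^\pm$. If its degree at $\alpha$ is zero, then its wall is $W$. By \eqref{eq:linear}, its position at every marked point is then $s\nu$ modulo the centre, for a single number $s\neq0$. It destabilizes for $\alpha^+$ if $s<0$, and for $\alpha^-$ if $s>0$.

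Suppose that a point of $\cF^+$ has such a filtration with $s<0$. The map from its bundle of nilradicals to $E(\fm)/E(\fm^{\geq0})$ is an isomorphism at $p_0$. Both bundles have degree zero at $\alpha$, so it is an isomorphism everywhere. The two filtrations are thus opposite, and the point is split. Conversely, split points are $\alpha^+$-unstable. Therefore
\[
\cP=\cF^+\times_{\cM_M}\cM_M^{\sst}(\alpha^+).
\]

Now consider the closed substack of $\cM_M^{\sst}(\alpha)$ formed by the $\alpha^-$-unstable points. At such a point, every maximal filtration coarsening the Harder--Narasimhan filtration for $\alpha^-$ is destabilizing, so its position is a positive multiple of $\nu$. Hence the Harder--Narasimhan filtration is itself maximal, with this position, and has degree zero at $\alpha$. It follows that our closed substack lies in a single level set of $\eta$ for $\alpha^-$. It contains the image of $\cF^+$, which is open and closed in that level set by Proposition~\ref{prop:HN}. So $\cF^+\to\cM_M^{\sst}(\alpha)$ is a homeomorphism onto a closed substack. It is unramified, since $\HH^0(C^j)=0$ for $j<0$.

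We obtain a $\Gamma$-equivariant closed embedding of smooth stacks
\[
\iota:\cP\hookrightarrow\cM_M^{\sst}(\alpha^+).
\]
By \eqref{eq:H02}, its normal bundle has a filtration whose graded bundle is the pullback of $T_-$.

\emph{Step 3: the class.} The cocharacter $\nu$ gives a central subgroup $\C^*$ in the automorphism group of each point of $\cF$. Let $B$ be the cohomology ring of the rigidification of $\cF$ by this subgroup. Let $u$ be the first Chern class of the fibre of $\det E(\fm^{>0})$ at an unmarked point. This line bundle has non-zero $\nu$-weight, and $u$ is $\Gamma$-invariant. By the Leray--Hirsch theorem $H^*(\cF)=B[u]$. So there is a non-zero $\xi\in B$ on which $\Gamma$ acts by $\kappa$.

All $\nu$-weights of $T_\pm$ are non-zero. Hence the Euler class $c_{r_\pm}(T_\pm)$ is a polynomial in $u$ of degree $r_\pm$ with invertible leading coefficient. The Gysin sequence gives
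\[
H^*(\cP)=B[u]/(c_{r_+}(T_+)),
\]
which is a free $B$-module with basis $1,u,\dots,u^{r_+-1}$. Since $r_-<r_+$,
\[
\iota^*\iota_*\xi=\xi\cdot c_{r_-}(T_-)\neq0 .
\]
Thus $\iota_*\xi$ is a non-zero class in $H^*(\cM_M^{\sst}(\alpha^+))$ on which $\Gamma$ acts by $\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}

Start with the Levi subgroup $L$ of Proposition~\ref{prop:base} and two points of $D$. Suppose that $L\neq G$. Since $\lambda$ is indecomposable, there is a root $\beta_0$ with $\beta_0(\lambda)\in\{0,1\}$ outside the span of the roots of $L$. Let $M$ be the Levi subgroup whose roots are those in the span of $\beta_0$ and the roots of $L$. By Proposition~\ref{prop:step}, $\kappa$ occurs for $M$ after one more point is marked. After at most $\rk G$ such steps we reach $G$. The remaining points of $D$ are added by Lemma~\ref{lem:add}. \qed

\end{document}
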